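\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Two scaled diffusions with degenerate noise or weak recurrence]
{Large deviations for two scaled diffusions with degenerate noise or weak recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large deviation principle (LDP) for the pair $(X^\e,\nu^\e)$, where $X^\e$ is a diffusion with small noise and $\nu^\e$ is the occupation measure of a fast elliptic diffusion. The LDP is proved for fully coupled multidimensional systems with correlated noises and a slow diffusion matrix of arbitrary rank. The Lyapunov condition used is also necessary when the fast motion is autonomous. If the fast motion is autonomous, reversible and independent of the slow noise, no confinement is needed: ergodicity alone implies the LDP for $X^\e$, and for the pair on a compactification. Examples show that this fails without reversibility and fails without autonomy. The results extend theorems of Liptser and Puhalskii.
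\end{abstract}

\maketitle

\section{\bf Introduction}

Consider, for a small parameter $\e>0$, the system
\[
\begin{aligned}
dX^\e_t&=A(X^\e_t,\xi^\e_t)\,dt+\sqrt\e\,B(X^\e_t,\xi^\e_t)\,dW_t,\\
d\xi^\e_t&=\frac1\e\,b(X^\e_t,\xi^\e_t)\,dt+\frac1{\sqrt\e}\,\sigma(X^\e_t,\xi^\e_t)\,dW_t,
\end{aligned}\tag{1.1}
\]
started at a nonrandom point $(x_0,z_0)\in\R^d\times\R^n$ and driven by a $k$-dimensional Wiener process. Write $a=\sigma\sigma^*$. Independent noises correspond to $B\sigma^*=0$. We call the fast motion \emph{autonomous} if $b$ and $\sigma$ do not depend on the slow variable. The fast motion is observed through its occupation measure
\[
\nu^\e(dt,dz)=\delta_{\xi^\e_t}(dz)\,dt .
\]
Thus $X^\e$ belongs to $\C=C(\R_+;\R^d)$, with locally uniform convergence. The measure $\nu^\e$ belongs to the space $\M$ of measures $\nu_t(dz)dt$ with probability kernels $\nu_t$, with weak convergence on every $[0,T]\times\R^n$.

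\medskip\noindent
The family $(X^\e,\nu^\e)$ obeys the \emph{LDP} with rate function $L$ if the level sets of $L$ are compact and, for open $G$ and closed $F$,
\[
\varliminf_{\e\to0}\e\log\PP\big((X^\e,\nu^\e)\in G\big)\ge-\inf_GL,\qquad
\varlimsup_{\e\to0}\e\log\PP\big((X^\e,\nu^\e)\in F\big)\le-\inf_FL .
\]
Let $\underline{\mathsf p}(X,\nu)$ and $\overline{\mathsf p}(X,\nu)$ be the infima, over neighbourhoods $G$ of $(X,\nu)$, of the lower and upper limits of $\e\log\PP((X^\e,\nu^\e)\in G)$. The \emph{local LDP} means that $\underline{\mathsf p}=\overline{\mathsf p}=-L$.

\medskip\noindent
The joint LDP was first proved by Liptser \cite{L}. He took $d=n=1$, independent noises, and an autonomous fast motion with $\sigma^2$ bounded above and below and with a Lipschitz drift such that
\[
b(z)\cdot z/|z|\to-\infty,\qquad |z|\to\infty .\tag{1.2}
\]
His rate function joins those of Freidlin--Wentzell and Donsker--Varadhan \cite{DV3}. For $\nu_t(dz)=m_t(z)dz$ and the invariant density $\pi$ it equals
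\[
\frac12\int_0^\infty\frac{[\dot X_t-\nu_t(A(X_t,\cdot))]^2}{\nu_t(B^2(X_t,\cdot))}\,dt
+\frac18\int_0^\infty\!\!\int_\R\sigma^2\Big[\frac{m_t'}{m_t}-\frac{\pi'}{\pi}\Big]^2m_t\,dz\,dt ,\tag{1.3}
\]
where $\mu(f)=\int f\,d\mu$.

The most general extension known to us is due to Puhalskii \cite{P}, who allows any dimensions, full coupling and correlated noises. It has three restrictions.
\begin{enumerate}
\item Either $B\equiv0$, or $BB^*-B\sigma^*a^{-1}\sigma B^*$ is uniformly positive definite. This excludes a noise $B\not\equiv0$ that vanishes somewhere, second order slow equations with noise, and two equations driven by one scalar Wiener process.
\item An approximation property of the rate function is assumed (Condition 2.3 of \cite{P}). The remark after Theorem 2.1 there suggests that it may be superfluous.
\item The confinement (1.2) is kept, with $a$ bounded and uniformly elliptic.
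\end{enumerate}
For the slow component alone see Veretennikov \cite{V1,V2} and Feng and Kurtz \cite[Ch.~11]{FK}. Degenerate slow noise with full coupling was treated by Budhiraja, Dupuis and Ganguly \cite{BDG} for a fast process with finitely many states. Kraaij and Schlottke \cite{KS1,KS2} gave a Hamilton--Jacobi approach, which requires the cost of the fast occupation measure to have compact level sets.

\medskip\noindent
We deal with all three restrictions. Theorem 2.1 permits $B$ of any rank and any correlation. It shows that Condition 2.3 of \cite{P} is superfluous for the system (1.1). It gives the local LDP with no recurrence assumption, and the LDP under a Lyapunov condition which, for autonomous fast motion, is necessary and sufficient.

One would like to assume nothing beyond ergodicity, which is what the averaging principle requires. Theorem 2.2 achieves this for autonomous reversible fast motions independent of the slow noise, and so for every ergodic fast diffusion in Liptser's model. The slow process always obeys the LDP. The pair obeys it on a compactification, and (1.3) acquires a term for the mass at infinity. Theorem 2.3 shows that the same statement is false for nonreversible fast motions and false for coupled ones.

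Unlike \cite{P}, we do not consider random initial data or coefficients depending on $t$ and $\e$. We also do not prove that the Lyapunov condition is necessary for general coupling.

\medskip\noindent
As in \cite{L}, the proof combines exponential tightness with local bounds. For the lower bound we use neither a change of measure nor a smoothing of the target path. Instead we build one submartingale from Dirichlet eigenfunctions and a quadratic penalty. This adapts the perturbed test functions of Evans \cite{Ev} and of \cite{FK}, and rests on the theory of principal eigenvalues \cite{DV,BNV,BR}. Recurrence criteria equivalent to the Donsker--Varadhan LDP go back to Wu \cite{W1,W2}. The use of $L^2$ bounds for time averages of symmetric processes is classical \cite{DS,W1}, and subexponential volume growth enters as in Sturm \cite{S}. Fatras \cite{F} recently proved an LDP for empirical measures of nearest-neighbour walks on $\mathbb Z\cup\{\pm\infty\}$. He also showed that a lacunary observable of a biased walk violates the LDP, and our counterexamples use observables of that kind.

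\medskip\noindent
Section 2 states the assumptions and results, and Section 3 sets up the method. Exponential tightness is the subject of Section 4, and the local upper and lower bounds are obtained in Sections 5 and 6. Section 7 completes the proofs. The analytic lemmas are in the Appendix.

\section{\bf Assumptions. Main results}

\noindent{\bf 1.} For functions $f(z)$ and $x,p\in\R^d$ put
\[
\cL_xf=\tfrac12\tr(a\nabla^2f)+b\cdot\nabla f=\tfrac12\dv(a\nabla f)+\beta\cdot\nabla f,
\]
\[
\cD_{x,p}f=p\cdot A+\cL_xf+\tfrac12|B^*p+\sigma^*\nabla f|^2,\qquad \cD_x=\cD_{x,0}.
\]
Here the coefficients are evaluated at $(x,z)$ and $\beta=b-\frac12\dv_za$. Note that $\cD_{x,p}f$ is convex in $(p,f)$. A \emph{modulus} is a bounded nondecreasing function $\omega$ with $\omega(0)=\omega(0+)=0$. The letter $C$ denotes constants that may change from line to line. By $(X^\e,\xi^\e)$ we mean any weak solution of (1.1) on $\R_+$; uniqueness is not needed.

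\smallskip
{\bf (A.1)} The coefficients are continuous. $A$ and $B$ are bounded when $x$ is bounded, and $x\cdot A+|B|^2\le C(1+|x|^2)$. The matrix $a$ is positive definite at every point. For each $x$, $a(x,\cdot)$ is $C^1$ and $b(x,\cdot)$ is locally Lipschitz.

\smallskip\noindent
We assume further that every point of $\R^d$ has a bounded open neighbourhood $O$, a continuous weight $w(z)\ge1$ and moduli $\omega_1,\omega_2$ with the following properties. In them $x,x'\in O$, $r=|x-x'|$, $z,y\in\R^n$, and a prime means evaluation at $x'$.

\smallskip
{\bf (A.2)} There is $0\le U\in C^2(\R^n)$, the same for all $x\in O$, such that $U(z)\to\infty$ as $|z|\to\infty$ and $\cD_xU\le C-w^2$.

\smallskip
{\bf (A.3)} $|A'-A|+|B'-B|\le\omega_1(r)w$, and
\[
|(\sigma'-\sigma)^*y|+w^{-1}|(\beta'-\beta)\cdot y|\le\omega_2(r)|\sigma^*y| .
\]
If $a$ depends on $x$, then in addition
\[
\int\varphi\,\beta\cdot\nabla\varphi\,dz\le\frac14\int|\sigma^*\nabla\varphi|^2dz+C\int w^2\varphi^2dz,\qquad\varphi\in C^1_c(\R^n).\tag{2.1}
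\]

{\bf (A.4)} At least one of the following holds:

(a) $\omega_1(r)+\omega_2(r)\le Cr$;

(b) $\omega_1(r)\le Cr$ and $B\sigma^*=0$;

(c) $|p|\le C|B^*p+\sigma^*y|$ for all $p\in\R^d$.

\smallskip\noindent
The recurrence condition, imposed only where stated, is

\smallskip
{\bf (A.5)} For each $O$, $w(z)\to\infty$ as $|z|\to\infty$.

\medskip\noindent
In the Lipschitz case (a) nothing is required of the rank of $B$ or of the correlation. Inequality (2.1) holds if $\dv_z\beta\ge-Cw^2$ or if $|a^{-1/2}\beta|\le Cw$.

Suppose that (A.1) holds and that $A,B$ are Lipschitz in $x$ uniformly in $z$. For an autonomous fast motion, (A.2)--(A.4) then hold with $w=1$ as soon as it does not explode (Lemma A.4). As a coupled example, take $b=-M(x)z$ and $\sigma=\sigma(x)$, with $M,\sigma$ locally Lipschitz and the spectrum of $M(x)$ in the open right half-plane. Then (A.2)--(A.5) hold with $w^2=1+c|z|^2$ and with $U$ a small multiple of a quadratic Lyapunov form, although (1.2) may fail.

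\medskip\noindent{\bf 2.} For $x,v\in\R^d$ and a probability measure $\mu$ on $\R^n$ define
\[
\ell(x,v,\mu)=\sup_{p\in\R^d,\ f\in C^2_c(\R^n)}\big[p\cdot v-\mu(\cD_{x,p}f)\big],\qquad
L(X,\nu)=\int_0^\infty\ell(X_t,\dot X_t,\nu_t)\,dt .\tag{2.2}
\]
Every integral functional containing $\dot X$ is set equal to $\infty$ unless $X$ is absolutely continuous and $X_0=x_0$.

\medskip
{\bf Theorem 2.1.} {\it Assume {\rm (A.1)--(A.4)}.

{\rm (i)} The family $(X^\e,\nu^\e)$ obeys the local LDP in $\C\times\M$ with the function $L$.

{\rm (ii)} Under {\rm (A.5)} it obeys the LDP in $\C\times\M$ with rate function $L$.

{\rm (iii)} Let $\sigma$ not depend on $x$ and let $a^{-1/2}(z)(b(x,z)-b(x_0,z))$ be bounded, as is the case for autonomous fast motion. If $(\nu^\e)$ obeys the LDP in $\M$ with some rate function, then $U$ and $w$ can be chosen so that {\rm (A.5)} holds as well.}

\medskip
{\bf Remark.} Suppose that (1.1) satisfies the hypotheses of \cite[Theorem 2.1]{P} other than Condition 2.3. Then Theorem 2.1(ii) applies, for the following reasons.

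With $G=B\sigma^*$, replace $\sigma$ by $(a^{1/2},0)$ and $B$ by $(Ga^{-1/2},(BB^*-Ga^{-1}G^*)^{1/2})$. This does not change the martingale problem. The function $U=\sqrt{1+|z|^2}$ gives (A.2) and (A.5). When $w\to\infty$, any bounded continuous function of $(x,z)$ has increments in $x$ bounded by $\omega(r)w$, locally in $x$. This takes care of $A$, $B$ and $\dv_za$ in (A.3). The coefficients $a$ and $b$ are assumed in \cite{P} to be continuous in $x$ uniformly in $z$, and (2.1) holds because $\beta$ is Lipschitz in $z$. The two alternatives of \cite{P} fall under (b) and (c). The two rate functions agree by the remark after Lemma A.3.

\medskip\noindent{\bf 3.} We now give up (A.5). Instead of (A.1)--(A.5) assume:

\smallskip
{\bf (B.1)} (A.1) holds, $A$ and $B$ are Lipschitz in $x$ uniformly in $z$, $B\sigma^*=0$, and the fast motion is autonomous and does not explode.

\smallskip
{\bf (B.2)} $\cL f=(2\pi)^{-1}\dv(\pi a\nabla f)$ for a positive function $\pi\in C^1(\R^n)$. There is a locally Lipschitz $\rho\ge0$ with $|\sigma^*\nabla\rho|\le1$ and $\int e^{-\theta\rho}\pi\,dz<\infty$ for all $\theta>0$.

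\smallskip\noindent
Every reversible ergodic diffusion satisfies (B.2) with $\rho=0$. In particular every one-dimensional ergodic diffusion does, with $\pi=a^{-1}\exp(2\int_0^zb/a)$. So does Brownian motion in $\R^n$, with $\rho=|z|$.

Let $\mathcal S$ be the set of compactly supported Lipschitz functions $\varphi\ge0$ with $\int\varphi^2\pi\,dz=1$. For bounded continuous $V$ put
\[
\cE(\varphi)=\frac12\int|\sigma^*\nabla\varphi|^2\pi\,dz,\qquad
\Lambda(V)=\sup_{\varphi\in\mathcal S}\Big[\int V\varphi^2\pi\,dz-\cE(\varphi)\Big].
\]
Let $\bar E$ be a metrizable compactification of $\R^n$, and define $\bar\M$ like $\M$ with $\bar E$ in place of $\R^n$. Then $\bar\M$ is compact and contains $\M$ as a topological subspace. Call $\bar E$ \emph{admissible} if $A$ and $BB^*$ extend continuously to $\R^d\times\bar E$. Under (B.1) such an $\bar E$ always exists: take the compactification generated by $C_0(\R^n)$ and the entries of $A(x,\cdot),B(x,\cdot)$, $x\in\mathbb Q^d$. For probability measures $\mu$ on $\bar E$ put
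\[
\ell_0(x,v,\mu)=\sup_p\big[p\cdot v-\mu\big(p\cdot A(x,\cdot)+\tfrac12|B^*(x,\cdot)p|^2\big)\big],\qquad
\bar I(\mu)=\sup_{V\in C(\bar E)}[\mu(V)-\Lambda(V)].
\]
The \emph{ends} of $\R^n$ are $e=\pm\infty$ if $n=1$, and the single point $e=\infty$ if $n\ge2$. Let $G_{e,R}$ be the component of $\{|z|>R\}$ adjacent to $e$, and let
\[
\kappa_{e,R}=\inf\{\cE(\varphi):\varphi\in\mathcal S,\ \operatorname{supp}\varphi\subset G_{e,R}\},\qquad
\kappa_e=\lim_{R\to\infty}\kappa_{e,R}\in[0,\infty].
\]
This is Persson's expression for the bottom of the essential spectrum of $-\cL$ at the end $e$.

\medskip
{\bf Theorem 2.2.} {\it Assume {\rm (B.1)} and {\rm (B.2)}. For every admissible $\bar E$, the family $(X^\e,\nu^\e)$ obeys the LDP in $\C\times\bar\M$ with rate function
\[
\bar L(X,\nu)=\int_0^\infty\big[\ell_0(X_t,\dot X_t,\nu_t)+\bar I(\nu_t)\big]dt .
\]
If $\bar E$ is the compactification by ends, then, with $0\cdot\infty=0$,
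\[
\bar I(\mu)=\cE(\varphi)+\sum_e\kappa_e\,\mu(\{e\})\tag{2.3}
\]
when the restriction of $\mu$ to $\R^n$ is $\varphi^2\pi\,dz$ with $0\le\varphi\in W^{1,2}_{\rm loc}$, and $\bar I(\mu)=\infty$ otherwise.}

\medskip\noindent
For $d=n=1$ and $\nu\in\M$ this is (1.3).

\medskip\noindent{\bf 4.} The theorems have the following consequences for the slow process and for the original state space.

\medskip
{\bf Corollary 2.1.} {\it Under {\rm (A.1)--(A.5)}, and also under {\rm (B.1), (B.2)}, the family $(X^\e)$ obeys the LDP in $\C$ with rate function
\[
S(X)=\int_0^\infty\sup_p\big[p\cdot\dot X_t-H(X_t,p)\big]dt,\qquad H(x,p)=\inf_{f\in C^2(\R^n)}\sup_z\cD_{x,p}f(z).
\]
In the second case $H(x,p)=\Lambda\big(p\cdot A(x,\cdot)+\frac12|B^*(x,\cdot)p|^2\big)$.}

\medskip
{\bf Corollary 2.2.} {\it Under {\rm (B.1), (B.2)}, the pair obeys the LDP in $\C\times\M$ if and only if $\kappa_e=\infty$ for every end. If $n=1$ and $\int\pi\,dz<\infty$, then
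\[
\frac1{8\delta_\pm}\le\kappa_{\pm\infty}\le\frac1{2\delta_\pm},\qquad
\delta_\pm=\varlimsup_{z\to\pm\infty}\int_z^{\pm\infty}\pi\,dy\int_0^z\frac{dy}{a\pi},
\]
so that the criterion reads $\delta_+=\delta_-=0$.}

\medskip\noindent
For instance, $b=0$ and $a=(1+z^2)^\gamma$ give an ergodic motion for $\gamma>1/2$. Among these, the conclusion of Liptser's theorem holds exactly for $\gamma>1$.

\medskip\noindent{\bf 5.} Reversibility and autonomy cannot be dropped from Theorem 2.2.

\medskip
{\bf Theorem 2.3.} {\it In each of the following classes there is a system satisfying {\rm (A.1)--(A.4)}, with Lipschitz coefficients, bounded $A$, $B=0$ and $\sigma$ the identity, for which $(X^\e)$ obeys no LDP in $\C$:

{\rm (i)} $n=2$, and the fast motion is autonomous and positive recurrent;

{\rm (ii)} $n=1$, and every $\cL_x$ generates a positive recurrent reversible diffusion.}

\section{\bf Preliminaries}

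A subscript $T$ on a space or a functional means restriction to $[0,T]$. By the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ}, LDPs with rate functions $L_T$ for all $T$ give the LDP on $\R_+$ with rate function $\sup_TL_T$. The same is true of local LDPs, because sets determined by finite horizons form a base of the topology. In Sections 4--6 the horizon $T$ is fixed.

A family is \emph{exponentially tight} if for every $M$ some compact set is missed with probability at most $e^{-M/\e}$ for all small $\e$. We use the following standard fact \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

\medskip
{\bf Proposition 3.1.} {\it In a metric space, exponential tightness and the local LDP imply the LDP with the same function.}

\medskip\noindent
The function $\ell$ is the cost of a control.

\medskip
{\bf Lemma 3.1.} {\it If $\ell=\ell(x,v,\mu)<\infty$, there is $u\in L^2(\mu;\R^k)$ such that
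\[
\mu(|u|^2)\le2\ell,\qquad v=\mu(A+Bu),\qquad\mu(\cL_xf+u\cdot\sigma^*\nabla f)=0,\quad f\in C_c^2 .\tag{3.1}
\]}

{\it Proof.} Put $Q=B^*p+\sigma^*\nabla f$. The linear form $(p,f)\mapsto p\cdot v-\mu(p\cdot A+\cL_xf)$ is at most $\ell+\frac12\mu(|Q|^2)$. By scaling, its absolute value is at most $(2\ell\mu(|Q|^2))^{1/2}$. By the Riesz theorem it equals $\mu(u\cdot Q)$ for some $u$ with $\mu(|u|^2)\le2\ell$. \qed

\medskip\noindent
Let $D_R=\{|z|<R\}$, and let $\cP_c$ be the set of compactly supported probability measures on $\R^n$. For $V\in C_b(\R^n)$, a space we equip with the uniform norm, put
\[
H(x,p,V)=\inf_{f\in C^2(\R^n)}\sup_{\R^n}\,(V+\cD_{x,p}f),\qquad
H_R(x,p,V)=\inf_{f\in C^2(\R^n)}\max_{\bar D_R}\,(V+\cD_{x,p}f).
\]
Thus $H$ is the generalized principal eigenvalue of the linear operator
\[
\cA_{x,p,V}\psi=\cL_x\psi+\sigma B^*p\cdot\nabla\psi+\big(V+p\cdot A+\tfrac12|B^*p|^2\big)\psi,
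\]
since $e^{-f}\cA_{x,p,V}e^f=V+\cD_{x,p}f$. The properties of $H$ that we need are Lemmas A.1--A.3.

\section{\bf Exponential tightness in $\C_T\times\bar\M_T$}

{\bf Theorem 4.1.} {\it Under {\rm (A.1)} the family $(X^\e,\nu^\e)$ is exponentially tight in $\C_T\times\bar\M_T$.}

\medskip
{\it Proof.} As $\bar\M_T$ is compact, only $X^\e$ matters. For $\e\le1$, It\^o's formula and (A.1) show that $e^{-Ct/\e}(1+|X^\e_t|^2)^{1/\e}$ is a supermartingale. Hence
\[
\e\log\PP\Big(\sup_{t\le T}|X^\e_t|\ge N\Big)\le CT+\log\frac{1+|x_0|^2}{1+N^2}.
\]
Stop $X^\e$ when $|X^\e|$ reaches $N$; its coefficients are then bounded. By the exponential martingale inequality, its martingale part oscillates by more than $Kh^{1/3}$ on a given interval of length $h$ with probability at most $2d\exp(-c_NK^2h^{-1/3}/\e)$. Sum this over the dyadic subintervals of $[0,T]$. Outside an event of probability $C\exp(-c_N'K^2/\e)$, the stopped path lies in a fixed ball of the H\"older space $C^{1/3}$, which is compact in $\C_T$. Now choose $N$, and then $K$, large. \qed

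\medskip\noindent
Condition (A.5) serves only to exclude mass at infinity.

\medskip
{\bf Lemma 4.1.} {\it Assume {\rm (A.1), (A.2), (A.5)}, and let $\bar E=\R^n\cup\{\infty\}$. If $\nu\in\bar\M_T\setminus\M_T$, then $\overline{\mathsf p}(X,\nu)=-\infty$ for every $X$.}

\medskip
{\it Proof.} Let $t_*=\inf\{t:\nu([0,t]\times\{\infty\})>0\}<T$, and take $O,U,w$ for the point $X_{t_*}$. Choose $t_1\le t_*<t_2$ with $X([t_1,t_2])\subset O$, and with $t_1<t_*$ unless $t_*=0$. Choose a ball $D\ni z_0$ which, if $t_*>0$, satisfies $\nu((t_1,t_*)\times D)>0$.

The truncations of $w^2$ are continuous on $\bar E$. So for any $M$ there is a neighbourhood $G$ of $(X,\nu)$ whose points $(X',\nu')$ satisfy
\[
X'([t_1,t_2])\subset O,\qquad\int_{t_*}^{t_2}\nu'_t(w^2)\,dt>M,\qquad \nu'((t_1,t_*)\times D)>0\ \text{ if }t_*>0 .
\]
Put $\tau=t_*\wedge\inf\{t\ge t_1:\xi^\e_t\in\bar D\}$ and
\[
Z=\exp\Big(U(\xi^\e_{t_2})-U(\xi^\e_\tau)-\frac1\e\int_\tau^{t_2}\cD_{X^\e_t}U(\xi^\e_t)\,dt\Big).
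\]
This is a stochastic exponential, so $\E Z\le1$. On $\{(X^\e,\nu^\e)\in G\}$ we have $\xi^\e_\tau\in\bar D$, and therefore $\log Z\ge-\max_{\bar D}U+(M-CT)/\e$. Thus $\overline{\mathsf p}(X,\nu)\le CT-M$. \qed

\section{\bf Upper bound for the local LDP}

{\bf Theorem 5.1.} {\it {\rm (i)} Under {\rm (A.1)}, $\overline{\mathsf p}\le-L_T$ on $\C_T\times\M_T$.

{\rm (ii)} Under {\rm (B.1), (B.2)}, and for admissible $\bar E$, $\overline{\mathsf p}\le-\bar L_T$ on $\C_T\times\bar\M_T$.}

\medskip\noindent
The second part relies on the next lemma.

\medskip
{\bf Lemma 5.1.} {\it Assume {\rm (B.1), (B.2)}. For every step function $t\mapsto V_t\in C_b(\R^n)$,
\[
\varlimsup_{\e\to0}\e\log\E\exp\Big(\frac1\e\int_0^TV_t(\xi^\e_t)\,dt\Big)\le\int_0^T\Lambda(V_t)\,dt .
\]}

{\it Proof.} The process $\zeta_s=\xi^\e_{\e s}$ is the diffusion with generator $\cL$, whose law is unique. Let $R>|z_0|+1$, and let $h(s,z)$ be the weak solution of
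\[
\partial_sh+\cL h+V_{\e s}h=0\ \text{ in }[0,T/\e)\times D_R,\qquad h|_{\partial D_R}=0,\qquad h(T/\e,\cdot)=1 .
\]
By the Feynman--Kac formula, $h(0,z_0)$ increases to the expectation in the lemma as $R\to\infty$. Fix $\theta>0$, put $\phi=e^{-\theta\rho}h$, and let $\|\cdot\|$ be the norm of $L^2(\pi\,dz)$. Testing the equation with $e^{-2\theta\rho}h\pi$ gives
\[
-\frac12\frac{d}{ds}\|\phi\|^2=\int V_{\e s}\phi^2\pi\,dz-\cE(\phi)+\frac{\theta^2}2\int|\sigma^*\nabla\rho|^2\phi^2\pi\,dz
\le\Big(\Lambda(V_{\e s})+\frac{\theta^2}2\Big)\|\phi\|^2 .
\]
Consequently, for $s\le1$,
\[
\|\phi(s)\|\le C\|e^{-\theta\rho}\|\exp\Big(\frac1\e\int_0^T\big(\Lambda(V_t)+\theta^2/2\big)dt\Big).
\]
The local boundedness estimate for parabolic equations \cite{AS} gives
\[
h(0,z_0)^2\le C\int_0^1\!\!\int_{|z-z_0|<1}h^2\,dz\,ds,
\]
with $C$ independent of $R$ and of small $\e$. Let $R\to\infty$, $\e\to0$ and $\theta\to0$ in this order. \qed

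\medskip
{\it Proof of Theorem 5.1.} We may assume $X_0=x_0$.

(i) Let $(p_t,f_t)$ be a step function with values in $\R^d\times C^2_c$. The functional
\[
F(X,\nu)=\int_0^Tp_t\cdot dX_t-\int_0^T\nu_t(\cD_{X_t,p_t}f_t)\,dt
\]
is continuous on $\C_T\times\M_T$. By It\^o's formula, the stochastic exponential of $\e^{-1/2}\int(B^*p_t+\sigma^*\nabla f_t)\cdot dW_t$ at time $T$ equals $\exp(F(X^\e,\nu^\e)/\e+O(1))$. Here $O(1)$ is a finite sum of increments of the bounded functions $f_t$. The exponential has expectation at most $1$, so $\overline{\mathsf p}(X,\nu)\le-F(X,\nu)$.

It remains to take the supremum over step functions. Let $X$ be absolutely continuous. The supremum in (2.2) may be taken along a fixed sequence $(p^j,f^j)$, and the functions $h_j(t)=p^j\cdot\dot X_t-\nu_t(\cD_{X_t,p^j}f^j)$ are integrable. A measurable partition of $[0,T]$ can be approximated by finite unions of intervals. Hence $\sup F\ge\int_0^T\max_{j\le N}h_j\,dt$, and this increases to $L_T(X,\nu)$ as $N\to\infty$.

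If $X$ is not absolutely continuous, there is $c>0$ and there are finite families of disjoint intervals, of arbitrarily small total length, on which the norms of the increments of $X$ add up to at least $c$. Take $f=0$. Take $p_t$ of length $N$ in the direction of the increment on each of these intervals, and zero elsewhere. This gives $\sup F\ge Nc$ for every $N$.

(ii) Take $F$ as above with $f=0$. It is now continuous on $\C_T\times\bar\M_T$. Stop the corresponding exponential $Z$ when $|X^\e|$ reaches $1+\max|X|$, which makes it a martingale. Since $\sigma B^*=0$, the law of $\xi^\e$ under $Z_T\,d\PP$ is the same as under $\PP$. So Lemma 5.1 remains true with the factor $Z_T$ inside the expectation. For step functions $V_t\in C(\bar E)$ we obtain
\[
\overline{\mathsf p}(X,\nu)\le-F(X,\nu)-\int_0^T[\nu_t(V_t)-\Lambda(V_t)]\,dt .
\]
The space $C(\bar E)$ is separable, and the suprema over $p_t$ and $V_t$ are computed as in (i). \qed

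\section{\bf Lower bound for the local LDP}

Since the slow noise may degenerate, finitely many integrals against $\nu^\e$ can be regarded as extra slow coordinates. Fix $d'\ge0$ and $g\in C_b(\R^n;\R^{d'})$, and put
\[
Y^\e_t=\Big(X^\e_t,\int_0^tg(\xi^\e_s)\,ds\Big),\qquad\hat H(x,P)=H(x,p,q\cdot g),\quad P=(p,q)\in\R^{d+d'} .
\]
Let $\hat\ell(x,\cdot)$ be the Legendre transform of $\hat H(x,\cdot)$. It is jointly lower semicontinuous, because $H$ is continuous (Lemma A.3).

\medskip
{\bf Theorem 6.1.} {\it Assume {\rm (A.1)--(A.4)}. Let $y$ be an absolutely continuous path in $\R^{d+d'}$ with $y_0=(x_0,0)$, and let $X$ consist of its first $d$ coordinates. Then for every $\delta>0$
\[
\varliminf_{\e\to0}\e\log\PP\Big(\sup_{t\le T}|Y^\e_t-y_t|<\delta\Big)\ge-\int_0^T\hat\ell(X_t,\dot y_t)\,dt .
\]}

{\it Proof. Step 1: the penalty.} By Lemma A.1(i), $\hat H(x,\cdot)$ is the Legendre transform of the nonnegative convex function
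\[
(v,v')\mapsto\inf\{\ell(x,v,\mu):\ \mu\in\cP_c,\ \mu(g)=v'\}.
\]
Therefore $\hat\ell(x,\cdot)$ is the lower semicontinuous envelope of this function. Put $\ell_t=\hat\ell(X_t,\dot y_t)\ge0$. We may assume that $\ell_t$ is integrable and that $\delta$ is small. For almost every $t$ there are $v_j\in\R^d$ and $\mu_j\in\cP_c$ with $(v_j,\mu_j(g))\to\dot y_t$ and $\ell(X_t,v_j,\mu_j)\to\ell_t$. Passing to the limit in Lemma A.3 we get, for $|x-X_t|\le\delta$ and all $P$,
\[
\hat H(x,P)\ge P\cdot\dot y_t-\ell_t-C_0|x-X_t||P|(1+\ell_t)-\Delta(\delta,\ell_t).\tag{6.1}
\]
Here $0\le\Delta(\delta,\ell)\le C_0(1+\ell)$, and $\Delta(\delta,\ell)\to0$ as $\delta\to0$.

Fix $\eta>0$ and put $c_t=\ell_t+\Delta(\delta,\ell_t)+2\eta$. Choose $K$ with $K\delta^2/2>\int_0^Tc_t\,dt$. On the compact tube $\Gamma=\{(t,Y):0\le t\le T,\ |Y-y_t|\le\delta\}$ define
\[
K_t=K\exp\Big(2C_0\int_t^T(1+\ell_s)\,ds\Big),\qquad\Phi(t,Y)=-\tfrac12K_t|Y-y_t|^2,\qquad P(t,Y)=-K_t(Y-y_t).
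\]
To $\gamma=(t,Y)\in\Gamma$ we attach the triple $(x,p,q\cdot g)$, where $x$ consists of the first $d$ coordinates of $Y$ and $(p,q)=P(t,Y)$. The triple depends continuously on $\gamma$. We write $H(\gamma)$, $H_R(\gamma)$ and $\cA_\gamma$ accordingly. Since
\[
\partial_t\Phi=C_0(1+\ell_t)K_t|Y-y_t|^2-P\cdot\dot y_t,
\]
inequality (6.1) gives, on $\Gamma$ and for almost every $t$,
\[
\partial_t\Phi(\gamma)+H(\gamma)\ge2\eta-c_t .\tag{6.2}
\]

{\it Step 2: the corrector.} By Lemma A.1 and the continuity of $H$, each point of $\Gamma$ has a neighbourhood on which $H_R>H-\eta$ for some $R$. As $H_R$ increases with $R$ and $\Gamma$ is compact, one $R>|z_0|$ serves for all of $\Gamma$. Put $D=D_{R+1}$.

Apply Lemma A.1(ii) at each $\gamma$ with $\lambda=H(\gamma)-\eta$. This yields a finite open cover $(\Gamma_j)$ of $\Gamma$ and functions $\psi_j\in C^1(\bar D)\cap C^2(D)$, positive in $D$ and zero on $\partial D$, such that $\cA_\gamma\psi_j\ge(H(\gamma)-2\eta)\psi_j+1$ for $\gamma\in\Gamma_j\cap\Gamma$. Take a smooth partition of unity $(\chi_j)$ on $\Gamma$ subordinate to the cover, and put $\Psi(\gamma,z)=\sum_j\chi_j(\gamma)\psi_j(z)$. The operator $\cA_\gamma$ is linear and acts in $z$ only, so
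\[
\cA_\gamma\Psi\ge(H(\gamma)-2\eta)\Psi+1\qquad\text{on }\Gamma\times D .\tag{6.3}
\]

{\it Step 3: the submartingale.} Let $\tau$ be the first time at which $t=T$, $|Y^\e_t-y_t|=\delta$ or $\xi^\e_t\in\partial D$. Put
\[
Z_t=\exp\Big(\frac1\e\Big[\Phi(t,Y^\e_t)+\int_0^tc_s\,ds\Big]\Big),\qquad N_t=Z_t\,\Psi(t,Y^\e_t,\xi^\e_t).
\]
By It\^o's formula, the drift of $N$ before time $\tau$ is
\[
\e^{-1}Z_t\big[(\partial_t\Phi+c_t)\Psi+\cA_\gamma\Psi+O(\e)\big].
\]
The remainder contains only $A$, $B$, $\sigma$, $g$, $K_t$, $P$, derivatives of $\chi_j$, and $\psi_j$, $\nabla\psi_j$. It is therefore uniform on $\Gamma\times D$. By (6.2) and (6.3) the bracket is at least $1+O(\e)$. So for small $\e$ the process $N_{t\wedge\tau}$ is a submartingale; to see this, stop first at the exit from smaller balls and use bounded convergence.

If $\xi^\e_\tau\in\partial D$ then $N_\tau=0$, and on the lateral boundary of the tube $\Phi\le-K\delta^2/2$. Hence
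\[
0<\Psi(0,y_0,z_0)\le\E N_\tau\le\max\Psi\cdot e^{\e^{-1}\int_0^Tc_tdt}\Big[\PP\Big(\sup_{t\le T}|Y^\e_t-y_t|<\delta\Big)+e^{-K\delta^2/(2\e)}\Big].
\]
By the choice of $K$, the lower limit in the theorem is at least $-\int_0^Tc_t\,dt$. That lower limit is nondecreasing in $\delta$. We may therefore let $\eta$ and $\delta$ tend to zero in $c_t$, and dominated convergence finishes the proof. \qed

\medskip\noindent
Sums of products $\phi(t)g(z)$ with $\phi\in C^1[0,T]$ and $g\in C(\bar E)$ are dense in $C([0,T]\times\bar E)$. So every neighbourhood of $\nu$ in $\bar\M_T$ contains a set of the form $\{\nu':\sup_{t\le T}|\int_0^t(\nu'_s-\nu_s)(g)ds|<\delta\}$ with $g\in C(\bar E;\R^{d'})$. Theorem 6.1 thus gives
\[
\underline{\mathsf p}(X,\nu)\ge-\sup_{d',\,g}\int_0^T\hat\ell\big(X_t,(\dot X_t,\nu_t(g))\big)\,dt .\tag{6.4}
\]

\section{\bf Proof of main results}

{\it Proof of Theorem 2.1.} (i) Lemma A.2 gives
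\[
\hat\ell(x,(v,\mu(g)))\le\ell(x,v,\mu).\tag{7.1}
\]
So (6.4) and Theorem 5.1(i) prove the local LDP.

(ii) Take the one-point compactification. By (i), Lemma 4.1, Theorem 4.1 and Proposition 3.1, the LDP holds in $\C_T\times\bar\M_T$ with $L_T$ extended by $\infty$. The subspace $\C_T\times\M_T$ carries the laws and contains the level sets. Hence the LDP holds in it \cite[Lemma 4.1.5]{DZ}.

(iii) By contraction, $\mu^\e=\nu^\e([0,1]\times\cdot)$ obeys the LDP with some rate function $I_1$. Let $\zeta$ be the diffusion with generator $\cL_{x_0}$ started at $z_0$. By (A.2) it does not explode. Girsanov's theorem and the Cauchy--Schwarz inequality give a constant $c\ge0$ such that, for bounded $V$ and $s=1/\e$,
\[
\E\exp\int_0^sV(\zeta_r)\,dr\le e^{cs}\big(\E\exp(2s\mu^\e(V))\big)^{1/2}.
\]
Put $g_R(z)=\min(1,(|z|-R)^+)$ and fix $j\ge1$. The set $\{I_1\le2^{j+1}\}$ is tight, so $\sup_\mu[2^{j+1}\mu(g_R)-I_1(\mu)]\le1$ for some $R$. By Varadhan's lemma there is $s_j$ such that
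\[
\E\exp\Big(2^j\int_0^sg_R(\zeta_r)\,dr\Big)\le2e^{(c+1)s}\tag{7.2}
\]
for $s\ge s_j$. Increasing $R$ preserves this. By bounded convergence, some $R=R_j\ge j$ makes (7.2) true for $s\le s_j$ as well.

The function $V=\sum_jg_{R_j}$ is locally Lipschitz and tends to infinity. By convexity of the exponential, $\E\exp\int_0^sV(\zeta_r)dr\le2e^{(c+1)s}$ for all $s$. Lemma A.4(ii) provides $U_1\ge0$ with $\cD_{x_0}U_1\le C-V$. Then, for all $x$,
\[
\cD_x(U_1/2)=\tfrac12\cD_{x_0}U_1-\tfrac18|\sigma^*\nabla U_1|^2+\tfrac12\big(b(x,\cdot)-b(x_0,\cdot)\big)\cdot\nabla U_1\le C-V/2 .
\]
By convexity, $U/2+U_1/4$ satisfies (A.2) with the weight $(1+w^2/2+V/4)^{1/2}$. This weight tends to infinity and exceeds $w/\sqrt2$, so (A.3) and (A.4) remain valid. \qed

\medskip
{\it Proof of Theorem 2.2.} By Lemma A.4(i), conditions (A.1)--(A.4) hold with $w=1$. By Lemma A.5, $\hat H(x,P)=\Lambda(q\cdot g+p\cdot A+\frac12|B^*p|^2)$. The argument of $\Lambda$ belongs to $C(\bar E)$ when $g$ does. Hence, for $\mu$ on $\bar E$,
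\[
\hat\ell(x,(v,\mu(g)))\le\ell_0(x,v,\mu)+\bar I(\mu).\tag{7.3}
\]
Now (6.4) and Theorem 5.1(ii) give the local LDP. Theorem 4.1 and Proposition 3.1 give the LDP. Formula (2.3) is proved in Lemma A.5. \qed

\medskip
{\it Proof of Corollary 2.1.} By contraction, $X^\e$ obeys the LDP with rate function $\inf_\nu L(X,\nu)$ or $\inf_\nu\bar L(X,\nu)$. Take $d'=0$. By (7.1) or (7.3) this rate function is at least $S(X)$, and by Theorem 6.1 it is at most $S(X)$. \qed

\medskip
{\it Proof of Corollary 2.2.} Theorem 2.2 with $A=B=0$ gives the LDP for $\nu^\e$ on the compactification by ends. If all $\kappa_e$ are infinite, it restricts to $\M$, and parts (iii) and (ii) of Theorem 2.1 give the LDP for the pair. Conversely, an LDP in $\M_1$ yields one in $\bar\M_1$ whose rate function is infinite outside $\M_1$. Rate functions are unique, so $\kappa_e=\bar I(\delta_e)=\infty$.

Let $n=1$ and $\int\pi\,dz<\infty$; we treat the end $+\infty$. Put
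\[
M_{R,z}=\int_z^\infty\pi\,dy\int_R^z\frac{dy}{a\pi},\qquad M_R=\sup_{z>R}M_{R,z}.
\]
Then $M_R\to\delta_+$. Muckenhoupt's inequality \cite{M} states that $\int_R^\infty\varphi^2\pi\le4M_R\int_R^\infty a(\varphi')^2\pi$ whenever $\varphi(R)=0$. It gives $\kappa_{+\infty}\ge1/(8\delta_+)$.

For the other bound let $\varphi(y)$ vanish for $y\le R$ and be proportional to $\int_R^{y\wedge z}(a\pi)^{-1}$ for $y>R$, with $\int\varphi^2\pi=1$. By (2.3), $\bar I(\varphi^2\pi)=\cE(\varphi)\le1/(2M_{R,z})$. These measures tend to $\delta_{+\infty}$ as $R\to\infty$, for any choice of $z>R$. Since $\bar I$ is lower semicontinuous, $\kappa_{+\infty}\le1/(2\delta_+)$. \qed

\medskip
{\it Proof of Theorem 2.3.} Let $R_1=4$ and $R_{j+1}=R_j^4$. Let $\alpha:\R\to[0,1]$ be Lipschitz, equal to $1$ on $\bigcup[R_j,R_j^2]$ and to $0$ outside $\bigcup[R_j-1,R_j^2+1]$. Choose smooth functions $h_j$ with $h_j(0)=0$, $0\le h_j'\le1$ and $|h_j''|\le2$, such that $h_j'=1$ on $[2,R_j^2+1]$ and $h_j'=0$ outside $[1,R_j^2+2]$.

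Both systems below start at the origin and have $|b_1|\le4$. In both, the last slow coordinate is $\int_0^tA_d(\xi^\e_s)ds$ with $0\le A_d(z)\le\alpha(z_1)$. If $X^\e$ obeyed an LDP, then by Varadhan's lemma
\[
G^\e=\e\log\E\exp\Big(\frac{36}\e\int_0^1\big(A_d(\xi^\e_t)-1\big)dt\Big)
\]
would converge as $\e\to0$. We bound $G^\e$ along two sequences.

For the upper bound, suppose that $f(t,z)=\phi(t)h_j(z_1)$, with $\phi$ smooth and independent of $j$, satisfies
\[
36(A_d-1)+\cD_{X^\e_t}f\le-\lambda(t)\qquad\text{for }t\le1,\ z_1<R_{j+1}-1,\tag{7.4}
\]
with $\lambda$ continuous. Take $\e=R_j^{-3}$. Then $f$ and $\partial_tf$ are $O(R_j^2)=o(1/\e)$. The first fast coordinate reaches $R_{j+1}-1$ before time $1$ with probability at most $\exp(-R_j^5/8)$ for large $j$, which is negligible. On the complementary event we use the supermartingale $\exp\big(f(t,\xi^\e_t)-\int_0^t(\partial_sf+\e^{-1}\cD_{X^\e_s}f)ds\big)$. It gives $\varlimsup G^\e\le-\int_0^1\lambda\,dt$ along $\e=R_j^{-3}$.

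For the lower bound, add a constant vector $u$ to $b$, and let $\tilde\E$ be the expectation for the new system. Girsanov's theorem and Jensen's inequality give
\[
G^\e\ge-\tfrac12|u|^2+36\,\tilde\E\int_0^1\big(A_d(\xi^\e_t)-1\big)dt .\tag{7.5}
\]
We use this along $\e=R_j^{-3/2}$, for which $\e R_j\to0$ and $\e R_j^2\to\infty$.

(i) Take $d=1$ and
\[
A=\alpha(z_1)\min\{1,(z_2-2)^+\},\qquad b_1=2\min\{2,\max(z_2^2-2,-z_1)\},\qquad b_2=-z_2/2 .
\]
The function $U=\sqrt{1+z_1^2}+3z_2^2$ satisfies
\[
\cL U=\frac{b_1z_1}{\sqrt{1+z_1^2}}+\frac1{2(1+z_1^2)^{3/2}}+3-3z_2^2 .
\]
We have $b_1\le2z_2^2-4$ for $z_1\ge2$, and $b_1=4$ for $z_1\le-2$. Hence $\cL U\le-1/2$ outside a compact set, and the fast motion is positive recurrent \cite[Ch.~3, 4]{K}.

For $f=-4h_j(z_1)$ we have $\cD f\le28$ everywhere. Where $A>0$ and $z_1<R_{j+1}-1$ we have $b_1=4$ and $\cD f=-8$. So (7.4) holds with $\lambda=8$.

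Now take $u=(0,3)$. In the fast time $s=t/\e$, the second coordinate becomes an Ornstein--Uhlenbeck process with invariant law $N(6,1)$. In the long run it exceeds $3$ more than $99\%$ of the time, and then $b_1=4$. So almost surely the first coordinate lies in $[s,5s]$ for all large $s$. By (7.5), $\varliminf G^\e\ge-4.5-0.36>-8$ along $\e=R_j^{-3/2}$.

(ii) Take $d=2$ and
\[
A=(1,\alpha(z)),\qquad b=-\max\{1,\min(2,1+x_1)\}\cdot\max\{-1,\min(1,z)\}.
\]
The first slow coordinate equals $t$, so $b=-(1+t)$ for $z\ge1$ and $t\le1$. For $f=(1+t)h_j(z)$ we have $\cD f\le2$ everywhere. Where $\alpha>0$ and $z<R_{j+1}-1$ we have $\cD f=-(1+t)^2/2$. So (7.4) holds with $\lambda=(1+t)^2/2$, whose integral is $7/6$.

Now take $u=3/2$. Up to a Brownian term of order $\sqrt\e$, the value $\e\xi^\e_t$ lies in $[t(1-t)/2,\,4]$. Hence $\int_0^1\alpha(\xi^\e_t)dt\to1$ in probability along $\e=R_j^{-3/2}$, and (7.5) gives $\varliminf G^\e\ge-9/8>-7/6$.

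In both cases $G^\e$ has no limit. Conditions (A.1)--(A.4) hold with $w=1$ and $U=\sqrt{1+|z|^2}$. \qed

\section{\bf Appendix}

In items 1--3 we assume (A.1)--(A.4). We use the following classical facts \cite{BNV,BR,GT} on an elliptic operator with locally H\"older coefficients. In each ball $D_R$ it has a principal Dirichlet eigenvalue $\lambda_R$, which increases with $R$ and does not exceed the supremum of the zero order coefficient. The eigenfunction $\varphi\in C^2(\bar D_R)$ is positive in $D_R$, and $\nabla\varphi\ne0$ on $\partial D_R$. If $\lambda_\infty=\lim\lambda_R$ is finite, then Harnack's inequality and the Schauder estimates give a positive $C^2$ eigenfunction on $\R^n$ with eigenvalue $\lambda_\infty$.

\medskip\noindent{\bf 1.} \underline{Stable subsolutions.}

\smallskip
{\bf Lemma A.1.} {\it {\rm (i)} $H_R$ and $H$ are finite, $H_R\uparrow H$ as $R\to\infty$, and
\[
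H(x,p,V)=\sup\{p\cdot v+\mu(V)-\ell(x,v,\mu):\ v\in\R^d,\ \mu\in\cP_c\}.\tag{8.1}
\]

{\rm (ii)} Let $\lambda<H_R(x,p,V)$ and $D=D_{R+1}$. There is $\psi\in C^1(\bar D)\cap C^2(D)$, positive in $D$ and zero on $\partial D$, such that for all $(x',p',V')$ close to $(x,p,V)$
\[
\cA_{x',p',V'}\psi\ge\lambda\psi+1\ \text{ in }D,\qquad H_{R+1}(x',p',V')\ge\lambda .
\]
In particular $H$ is lower semicontinuous.}

\medskip
{\it Proof.} We begin with a comparison. Let $F\in C^2(D_R)$ tend to $-\infty$ at the boundary and satisfy $V+\cD_{x,p}F\ge\lambda$. Then $H_R\ge\lambda$. Indeed, for $f\in C^2(\R^n)$ the difference $F-f$ has an interior maximum, and at that point $\cD_{x,p}f\ge\cD_{x,p}F$.

Put $c=V+p\cdot A+\frac12|B^*p|^2$ and $M=\sup|c|+4$. For $\eta\in(0,1)$ choose smooth $\tilde b,\tilde c$ with
\[
|a^{-1/2}(b+\sigma B^*p-\tilde b)|\le\eta,\qquad|c-\tilde c|\le\eta\qquad\text{on }\R^n .
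\]
Let $\lambda_R$ and $\varphi_R$, $R\le\infty$, be the principal eigenvalues and eigenfunctions of $\frac12\tr(a\nabla^2)+\tilde b\cdot\nabla+\tilde c$. With $s=|\sigma^*\nabla\log\varphi_R|$ and $\theta>0$,
\[
V+\cD_{x,p}(\theta\log\varphi_R)=\theta\lambda_R+\tfrac12\theta(\theta-1)s^2+(c-\theta\tilde c)+\theta(b+\sigma B^*p-\tilde b)\cdot\nabla\log\varphi_R .
\]
The last term is at most $\theta\eta s\le\theta\eta(1+s^2/4)$ in absolute value. Therefore
\begin{align*}
V+\cD_{x,p}\big((1-\eta)\log\varphi_R\big)&\le(1-\eta)\lambda_R+M\eta,\tag{8.2}\\
V+\cD_{x,p}\big((1+\eta)\log\varphi_R\big)&\ge(1+\eta)\lambda_R-M\eta+\eta s^2/4 .\tag{8.3}
\end{align*}
Together with the comparison, these inequalities give
\[
(1+\eta)\lambda_R-M\eta\le H_R\le(1-\eta)\lambda_{R+1}+M\eta,\qquad H_R\le H\le(1-\eta)\lambda_\infty+M\eta .\tag{8.4}
\]
So $H_R$ and $H$ are finite, and $\lim H_R\ge\frac{1+\eta}{1-\eta}(H-M\eta)-M\eta$. Letting $\eta\to0$ we get $H_R\uparrow H$.

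The function $\mu(V+\cD_{x,p}f)$ is convex in $f$. It is affine and continuous in $\mu$ on the compact set of probability measures on $\bar D_R$. By the minimax theorem \cite{Fan},
\[
H_R=\max_\mu\,[\mu(V)+h_\mu(p)],\qquad h_\mu(p)=\inf_f\mu(\cD_{x,p}f).
\]
The function $h_\mu$ is convex and never $+\infty$, so it is either finite or identically $-\infty$. Its Legendre transform is $\ell(x,\cdot,\mu)$. In both cases $h_\mu(p)=\sup_v[p\cdot v-\ell(x,v,\mu)]$, which proves (8.1).

To prove (ii), use (8.4) to choose $\eta$ with $(1+\eta)\lambda_{R+1}-M\eta>\lambda$. Put $\varphi=\varphi_{R+1}$ and $F=(1+\eta)\log\varphi$. The function $\varphi^2+|\nabla\varphi|^2$ is bounded away from zero on $\bar D$. So (8.3) gives $V+\cD_{x,p}F\ge\lambda+2c_1\varphi^{-2}$ for some $c_1>0$. On the other hand, $1+|\nabla F|^2+|\nabla^2F|\le C\varphi^{-2}$. By continuity of the coefficients,
\[
V'+\cD_{x',p'}F\ge\lambda+c_1\varphi^{-2}
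\]
for all nearby triples. The comparison gives $H_{R+1}(x',p',V')\ge\lambda$. Multiplying by $e^F=\varphi^{1+\eta}$ we get $\cA_{x',p',V'}e^F\ge\lambda e^F+c_1\varphi^{\eta-1}$. The last term is bounded away from zero, so a multiple of $e^F$ serves as $\psi$. \qed

\medskip\noindent{\bf 2.} \underline{Measures without compact support.}

\smallskip\noindent
The next lemma takes the place of Condition 2.3 in \cite{P}.

\smallskip
{\bf Lemma A.2.} {\it For every probability measure $\mu$ on $\R^n$ and all $x,v,p,V$,
\[
p\cdot v+\mu(V)-\ell(x,v,\mu)\le H(x,p,V).
\]}

{\it Proof.} Let $\ell=\ell(x,v,\mu)$ be finite. Take $u$ from Lemma 3.1 and put $\cL^u=\cL_x+u\cdot\sigma^*\nabla$. We claim that if $f\in C^2$ is bounded below and $\cL^uf\le h$ with $h\in L^1(\mu)$, then $\mu(h)\ge0$.

By (A.2), $\cL^uU\le\cD_xU+\frac12|u|^2\le C+\frac12|u|^2$. Let $\theta_j$ be smooth and concave, with $\theta_j'=1$ on $(-\infty,j]$ and $\theta_j'=0$ on $[j+1,\infty)$. For $\eta>0$ the function $\theta_j(f+\eta U)$ is constant outside a compact set. So (3.1) gives
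\[
0=\mu\big(\cL^u\theta_j(f+\eta U)\big)\le\mu\Big(\theta_j'(f+\eta U)\big[h+\eta(C+\tfrac12|u|^2)\big]\Big).
\]
Letting $j\to\infty$ and then $\eta\to0$ proves the claim.

Now let $F\in C^2$ satisfy $V+\cD_{x,p}F\le\lambda$. For $\delta>0$ put $f=\log(e^F+\delta)$ and $\alpha=e^F/(e^F+\delta)$. Since $\cA_{x,p,V}$ is linear, $V+\cD_{x,p}f\le\alpha\lambda+(1-\alpha)M$ with $M=\sup\cA_{x,p,V}1$. Using $\frac12|Q|^2\ge u\cdot Q-\frac12|u|^2$ for $Q=B^*p+\sigma^*\nabla f$, we find
\[
\cL^uf\le\alpha\lambda+(1-\alpha)M-V-p\cdot(A+Bu)+\tfrac12|u|^2 .
\]
Apply the claim and let $\delta\to0$, so that $\alpha\to1$. By (3.1), $0\le\lambda-\mu(V)-p\cdot v+\ell$. \qed

\medskip\noindent{\bf 3.} \underline{Dependence on the slow variable.}

\smallskip
{\bf Lemma A.3.} {\it For every compact set in $\R^d$ there are $C_0$, $r_0>0$ and a modulus $\omega$ with the following property. Let $x,x'$ belong to this set, $r=|x-x'|\le r_0$, $\mu\in\cP_c$ and $\ell=\ell(x,v,\mu)<\infty$. Then for all $p,V$
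\[
H(x',p,V)\ge p\cdot v+\mu(V)-\ell-C_0r|p|(1+\ell)-\Delta(r,\ell),\tag{8.5}
\]
where $\Delta(r,\ell)=C_0(1+\ell)\min\{1,\omega(r)\sqrt{1+\ell}\}$. Moreover, $H$ is continuous.}

\medskip
{\it Proof.} By compactness we may assume that $x$ and $x'$ lie in one neighbourhood $O$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$ and put $\Theta=\sqrt{1+\ell}$. As $\mu$ has compact support, (3.1) and the inequality $\mu(\cD_xf)\ge-\ell$ hold for every $f$ that is $C^2$ near the support. Taking $f=U$ gives $\|w\|\le C\Theta$.

{\it Step 1.} We show that (2.1) implies, for every $C^1$ vector field $J$,
\[
|\mu(\dv J)|\le C\Theta\|a^{-1/2}J\| .\tag{8.6}
\]
Put $V_0=\dv J-4|a^{-1/2}J|^2-Cw^2$, with $C$ from (2.1). On an open ball containing the support of $\mu$, take a smooth $V_1$ with $V_0-1\le V_1\le V_0$. Let $\lambda,\varphi$ be the principal Dirichlet eigenvalue and eigenfunction of $\cL_x+V_1$ in this ball. Inequality (2.1) extends to $\varphi$ by density. Integrating by parts, we get
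\[
\lambda\int\varphi^2dz\le\int\Big(-\frac14|\sigma^*\nabla\varphi|^2-2\varphi J\cdot\nabla\varphi-4|a^{-1/2}J|^2\varphi^2\Big)dz\le0 .
\]
Since $\cD_x\log\varphi=\lambda-V_1$, it follows that $\mu(V_1)\le\ell$. Hence $\mu(\dv J)\le4\|a^{-1/2}J\|^2+C\Theta^2$. Replacing $J$ by $tJ$ and optimizing over $t\in\R$ gives (8.6).

{\it Step 2.} Let $f\in C^2(\R^n)$. Then
\[
(\cL_{x'}-\cL_x)f=\dv J+(\beta'-\beta)\cdot\nabla f,\qquad J=\tfrac12(a'-a)\nabla f .
\]
By (A.3), $|a^{-1/2}J|\le C\omega_2|\sigma^*\nabla f|$ and $|\sigma^*\nabla f|\le C|\sigma'^*\nabla f|$. Either $J=0$ or (8.6) applies. In both cases
\[
|\mu((\cL_{x'}-\cL_x)f)|\le C\omega_2\Theta\|\sigma'^*\nabla f\| .
\]
Put $Q=B^*p+\sigma^*\nabla f$, and let $Q'$ be the same expression at $x'$. By (3.1), $p\cdot v=\mu(p\cdot A+\cL_xf+u\cdot Q)$. Consequently
\begin{gather*}
\mu(\cD_{x',p}f)=p\cdot v+\tfrac12\|Q'\|^2-\mu(u\cdot Q')+\mathcal R,\\
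\mathcal R=\mu\big(p\cdot(A'-A)+(\cL_{x'}-\cL_x)f+u\cdot(Q'-Q)\big).
\end{gather*}
Since $|A'-A|+|B'-B|\le\min(C,\omega_1w)$, we have
\[
|\mathcal R|\le C|p|\,\Theta\min(1,\omega_1\Theta)+C\omega_2\Theta\|\sigma'^*\nabla f\| .
\]
Now use (A.4). In case (a), $\|\sigma'^*\nabla f\|\le\|Q'\|+C|p|$. In case (b), $\|\sigma'^*\nabla f\|\le\|Q'\|$ by orthogonality. In case (c), $|p|+\|\sigma'^*\nabla f\|\le C\|Q'\|$. So in every case, with $\omega=\omega_1+\omega_2$,
\[
|\mathcal R|\le Cr|p|\Theta^2+\gamma\Theta\|Q'\|,\qquad\gamma=C\min(1,\omega\Theta).
\]
Minimizing over $\|Q'\|$ we obtain
\[
\mu(\cD_{x',p}f)\ge p\cdot v-\tfrac12(\|u\|+\gamma\Theta)^2-Cr|p|\Theta^2\ge p\cdot v-\ell-C\gamma\Theta^2-Cr|p|\Theta^2 .
\]
As $H(x',p,V)\ge\inf_f\mu(V+\cD_{x',p}f)$, this proves (8.5).

{\it Step 3.} Being finite and lower semicontinuous, $H$ is bounded below near any given triple. By (3.1), $|v|\le C\sqrt{1+\ell}$. Hence, near that triple, the pairs $(v,\mu)$ that come within $1$ of the supremum in (8.1) have uniformly bounded $v$ and $\ell$. Applied to such pairs, (8.5) gives $H(x',p',V')\ge H(x,p,V)-o(1)$, uniformly as the distance between the two triples tends to zero. So $H$ is continuous. \qed

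\medskip
{\bf Remark.} In the setting of \cite{P}, $a$ is bounded and uniformly elliptic, and (2.1) holds with $1$ in place of $w$. Step 1 and Lemma A.1(i) then show that $H(x,0,\dv J-4|a^{-1/2}J|^2)\le C$ for all $J\in C_c^\infty$. By Lemma A.2, (8.6) holds for these $J$ and every $\mu$ with $\ell<\infty$. Such a $\mu$ therefore has a density $m$ with $\sqrt m\in W^{1,2}(\R^n)$. An integration by parts turns (2.2) into the rate function of \cite{P}.

\medskip\noindent{\bf 4.} \underline{Construction of Lyapunov functions.}

\smallskip\noindent
Fix $x$, drop it from the notation, and suppose that the diffusion $\zeta$ with generator $\cL$ does not explode. Let $\tau_R$ be its exit time from $D_R$. Part (i) below is the known converse of Khasminskii's test.

\smallskip
{\bf Lemma A.4.} {\it {\rm (i)} There is $0\le U\in C^2$ with $U\to\infty$ at infinity and $\cD U\le1$.

{\rm (ii)} Let $V\ge0$ be locally Lipschitz, and let $\E_{z_0}\exp\int_0^sV(\zeta_r)dr\le Ce^{cs}$ for all $s$, where $c\ge0$. Then there is $0\le U\in C^2$ with $\cD U\le c+1-V$.}

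\medskip
{\it Proof.} (i) The function $h_R(z)=\E_ze^{-\tau_R}$ solves $\cL h_R=h_R$ in $D_R$ and equals $1$ outside. It tends to zero as $R\to\infty$, pointwise and hence, by the Schauder estimates, in $C^2_{\rm loc}$. Let $\theta$ be smooth and concave, with $\theta(0)=0$ and $\theta=1$ on $[1/2,\infty)$. Then $\theta(h_R)\in C^2(\R^n)$ and $\cL\theta(h_R)\le\theta'(h_R)h_R\le\theta(h_R)$. If $R_j\to\infty$ fast enough, the series $\psi=1+\sum_j\theta(h_{R_j})$ converges in $C^2_{\rm loc}$. Moreover $\psi\to\infty$ and $\cL\psi\le\psi$. Take $U=\log\psi$.

(ii) Let $R>|z_0|$, and let $\lambda_R,\varphi$ be the principal Dirichlet eigenvalue and eigenfunction of $\cL+V$ in $D_R$. By the Feynman--Kac formula, $e^{\lambda_Rs}\varphi(z_0)\le Ce^{cs}\max\varphi$. So $\lambda_R\le c$. With $\lambda=c+1$, the problem $(\cL+V-\lambda)\psi_R=-1$ in $D_R$, $\psi_R=0$ on $\partial D_R$, therefore has the solution
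\[
\psi_R(z)=\E_z\int_0^{\tau_R}\exp\Big(\int_0^s(V(\zeta_r)-\lambda)\,dr\Big)ds .
\]
These functions increase to a limit $\psi\ge1/\lambda$ with $\psi(z_0)\le C$. Their differences are nonnegative solutions of the homogeneous equation. By Harnack's inequality and the Schauder estimates they converge in $C^2_{\rm loc}$. Take $U=\log(\lambda\psi)$; then $\cD U=\lambda-V-1/\psi$. \qed

\medskip\noindent{\bf 5.} \underline{The reversible case.}

\smallskip
{\bf Lemma A.5.} {\it Under {\rm (B.1), (B.2)} we have $H(x,p,V)=\Lambda(V+p\cdot A+\frac12|B^*p|^2)$, and {\rm (2.3)} holds.}

\medskip
{\it Proof.} Since $B\sigma^*=0$, $H(x,p,V)=H(x,0,V+p\cdot A+\frac12|B^*p|^2)$. So for the first statement we may take $p=0$. Let $\mu=\varphi^2\pi\,dz$ be a probability measure with $\varphi\in W^{1,2}_{\rm loc}$. For $f\in C_c^2$,
\[
-\mu(\cD f)=\int\Big(\varphi\,\sigma^*\nabla\varphi\cdot\sigma^*\nabla f-\frac12\varphi^2|\sigma^*\nabla f|^2\Big)\pi\,dz\le\cE(\varphi).
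\]
Thus $\ell(x,\mu(A),\mu)\le\cE(\varphi)$, and Lemma A.2 gives
\[
\mu(V)-\cE(\varphi)\le H(x,0,V).\tag{8.7}
\]
In particular $\Lambda\le H$. Conversely, let $V$ be smooth. Testing $H_R$ with the logarithm of the Dirichlet eigenfunction of $\cL+V$ in $D_{R+1}$ gives $H_R\le\lambda_{R+1}$. Testing $\Lambda$ with the eigenfunction itself gives $\lambda_{R+1}\le\Lambda(V)$. Both $H$ and $\Lambda$ are $1$-Lipschitz in $V$, so $H=\Lambda$.

We turn to (2.3). By (8.7), $\bar I(\varphi^2\pi)\le\cE(\varphi)$ for probability measures on $\R^n$. By lower semicontinuity, $\bar I(\delta_e)\le\kappa_e$. As $\bar I$ is convex, it does not exceed the right side of (2.3).

For the opposite inequality let $\bar I(\mu)<\infty$. The map $\varphi^2\pi\mapsto\cE(\varphi)$, $\varphi\in\mathcal S$, is convex, and by the Fenchel--Moreau theorem $\bar I$ is its lower semicontinuous envelope. So there are $\varphi_j\in\mathcal S$ with $\varphi_j^2\pi\to\mu$ and $\cE(\varphi_j)\to\bar I(\mu)$.

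Let $\|\cdot\|$ be the norm of $L^2(\pi\,dz)$. Along a subsequence, $\varphi_j$ converges to some $\varphi$ weakly for the Hilbert norm $(\cE+\|\cdot\|^2)^{1/2}$, and strongly in $L^2_{\rm loc}$ by Rellich's theorem. Then the restriction of $\mu$ to $\R^n$ is $\varphi^2\pi\,dz$. With $r_j=\varphi_j-\varphi$,
\[
\cE(\varphi_j)=\cE(\varphi)+\cE(r_j)+o(1).
\]
Fix $R$. Take smooth functions $0\le\chi_e\le1$ supported in $G_{e,R}$ and equal to $1$ near $e$. Their gradients have compact support, and $r_j\to0$ in $L^2_{\rm loc}$. Also, $\chi_er_j$ is a limit in the Hilbert norm of Lipschitz functions compactly supported in $G_{e,R}$. Therefore
\[
\cE(r_j)\ge\sum_e\cE(\chi_er_j)-o(1)\ge\sum_e\kappa_{e,R}\|\chi_er_j\|^2-o(1).
\]
Finally, $\|\chi_er_j\|^2\to\mu(\chi_e^2)-\|\chi_e\varphi\|^2=\mu(\{e\})$. Let $j\to\infty$ and then $R\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{AS} D. G. Aronson, J. Serrin, Local behavior of solutions of quasilinear parabolic equations, Arch. Rational Mech. Anal. 25 (1967), 81--122.

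\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BR} H. Berestycki, L. Rossi, Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains, Comm. Pure Appl. Math. 68 (2015), 1014--1065.

\bibitem{BDG} A. Budhiraja, P. Dupuis, A. Ganguly, Large deviations for small noise diffusions in a fast Markovian environment, Electron. J. Probab. 23 (2018); arXiv:1705.02948.

\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.

\bibitem{DS} J.-D. Deuschel, D. W. Stroock, Large Deviations, Academic Press, 1989.

\bibitem{DV3} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, III, Comm. Pure Appl. Math. 29 (1976), 389--461.

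\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, On the principal eigenvalue of second-order elliptic differential operators, Comm. Pure Appl. Math. 29 (1976), 595--621.

\bibitem{Ev} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, Proc. Roy. Soc. Edinburgh A 111 (1989), 359--375.

\bibitem{Fan} K. Fan, Minimax theorems, Proc. Nat. Acad. Sci. USA 39 (1953), 42--47.

\bibitem{F} J.-L. Fatras, Large deviation principle for the empirical measures of simple random walks on $\overline{\mathbb Z}$, arXiv:2605.26804.

\bibitem{FK} J. Feng, T. G. Kurtz, Large Deviations for Stochastic Processes, Amer. Math. Soc., 2006.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{K} R. Khasminskii, Stochastic Stability of Differential Equations, 2nd ed., Springer, 2012.

\bibitem{KS1} R. C. Kraaij, M. C. Schlottke, Comparison principle for Hamilton--Jacobi--Bellman equations via a bootstrapping procedure, arXiv:1912.06579.

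\bibitem{KS2} R. C. Kraaij, M. C. Schlottke, A large deviation principle for Markovian slow-fast systems, arXiv:2011.05686.

\bibitem{L} R. Liptser, Large deviations for two scaled diffusions, Probab. Theory Related Fields 106 (1996), 71--104.

\bibitem{M} B. Muckenhoupt, Hardy's inequality with weights, Studia Math. 44 (1972), 31--38.

\bibitem{P} A. A. Puhalskii, On large deviations of coupled diffusions with time scale separation, Ann. Probab. 44 (2016), 3111--3186. Numbering follows arXiv:1306.5446.

\bibitem{S} K.-T. Sturm, On the $L^p$-spectrum of uniformly elliptic operators on Riemannian manifolds, J. Funct. Anal. 118 (1993), 442--453.

\bibitem{V1} A. Yu. Veretennikov, On large deviations in the averaging principle for SDEs with a ``full dependence'', Ann. Probab. 27 (1999), 284--296.

\bibitem{V2} A. Yu. Veretennikov, On large deviations for SDEs with small diffusion and averaging, Stochastic Process. Appl. 89 (2000), 69--79.

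\bibitem{W1} L. Wu, Uniformly integrable operators and large deviations for Markov processes, J. Funct. Anal. 172 (2000), 301--376.

\bibitem{W2} L. Wu, Large and moderate deviations and exponential convergence for stochastic damping Hamiltonian systems, Stochastic Process. Appl. 91 (2001), 205--238.

\end{thebibliography}

\end{document}
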